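\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\wt}{\widetilde}
\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbf E}
\renewcommand{\P}{\mathbf P}
\renewcommand{\d}{\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\ba}{\mathbf a}
\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bv}{\mathbf v}
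\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle_J}

\begin{document}
\title{Sharp concentration inequalities for ergodic diffusion processes observed at discrete times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to constant factors, all moments of order $p\ge2$ of the deviation in the ergodic theorem for a scalar diffusion sampled with step $\delta\le1$. The formula is explicit, holds for every compactly supported function in $L^p$, and is uniform over a class of measurable coefficients. For arbitrary bounded functions we prove a Bennett inequality, and a Bernstein inequality with the exact asymptotic variance. For the kernel sums used in drift estimation we obtain matching upper and lower tail bounds, and a necessary and sufficient condition on the sampling step.
\end{abstract}

\section{Introduction}\label{sec:In}

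Let $(y_t)_{t\ge0}$ be an ergodic solution of the equation
\begin{equation}\label{In.1}
\d y_t=S(y_t)\,\d t+\sigma(y_t)\,\d W_t
\end{equation}
with a fixed initial value $y_0$, unknown coefficients $\vartheta=(S,\sigma)$ and invariant law $\pi_\vartheta$. The process is observed at the times $t_k=k\delta$, $1\le k\le N$. Throughout, $0<\delta\le1$ and $T=N\delta\ge1$. We study the deviation
\begin{equation}\label{In.2}
D_T(\phi)=\delta\sum_{k=1}^N\big(\phi(y_{t_k})-\pi_\vartheta(\phi)\big).
\end{equation}
It controls the random denominator of the kernel estimator of $S(x_0)$. In that problem $\phi$ is the function
\begin{equation}\label{In.3}
\psi_h(y)=\frac1h\,\Psi\Big(\frac{y-x_0}{h}\Big),\qquad 0<h\le1,
\end{equation}
both $h$ and $\delta$ depend on $T$, and one needs, uniformly in $\vartheta$,
\begin{equation}\label{In.4}
\lim_{T\to\infty}T^m\,\P_\vartheta\big(|D_T(\psi_h)|\ge\epsilon T\big)=0\quad\mbox{for all } m>0 .
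\end{equation}

Galtchouk and Pergamenshchikov \cite[Theorem 2.1]{GP2} proved a uniform exponential bound for \eqref{In.2} by comparing the sum with an integral through It\^o's formula. Their constants involve two derivatives of $\phi$. For $\psi_h$ with $h\ge T^{-1/2}$ they take $\delta=1/(Tl_T)$, where $l_T$ grows more slowly than any power of $T$. They then bound the probability of a deviation $aT$ by $4\exp(-\gamma^*a\,l_T)$, which gives \eqref{In.4}.

For continuous observations much is known; see \cite{Wu,Le,GP1,GLWY,GGW,AS} and the recent paper \cite{Zh}. Discrete observations are treated in \cite{TAS}, again by comparison with the integral. One can also apply to $(y_{t_k})$ the Bernstein inequalities for Markov chains of \cite{Pa,JSF,Zh}; see \cite{Lem} for the regeneration method. However, this chain has a spectral gap of order $\delta$. The spectral inequalities therefore have a linear term of scale $\sup|\phi|$, although one observation contributes only $\delta\sup|\phi|$ to the sum. For kernel sums and smooth coefficients, Amorino and Gloter \cite{AG} proved the variance bound $CT(1+\delta/h)$. Maillet and Szymanski \cite{MS} obtained a Bernstein inequality for kernel estimators in a model with noise. We know of no matching lower bounds for the tails or the higher moments of \eqref{In.2}.

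In this paper we prove a Bennett inequality for \eqref{In.2} which requires no regularity of $\phi$, $S$ or $\sigma$, and we show that it is optimal up to constants. We then go from classes of functions to individual functions, and find the exact order of every moment of $D_T(\phi)$ for every compactly supported $\phi$. This is the counterpart for sampled diffusions of Lata{\l}a's formula \cite{La} for independent summands. In particular, \eqref{In.4} turns out to be governed by the condition $Nh/\ln T\to\infty$, so that $\delta$ need not tend to zero.

The proofs compare the transfer operator of the sampled chain directly with the Dirichlet form of the diffusion. We use the variational viewpoint of \cite{Wu,GLWY,GGW}, a one-dimensional version of the form boundedness criterion of Maz'ya and Verbitsky \cite{MV}, and a stopping argument in the spirit of Hoffmann-J{\o}rgensen \cite{HJ}.

Section~\ref{sec:Mr} states the results and Section~\ref{sec:Pa} fixes the notation. Sections~\ref{sec:En}--\ref{sec:Tr} contain the tools: energy inequalities, estimates of the transition density, and inequalities for the transfer operator. The theorems are proved in Section~\ref{sec:Pr}, and two auxiliary lemmas in the Appendix.

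\section{Main results}\label{sec:Mr}

Fix $x_*\ge1$, $\gamma>0$, $0<\sigma_{\min}\le\sigma_{\max}$ and a nondecreasing function $M:\bbr_+\to\bbr_+$. Let $\Theta$ be the class of pairs of Borel functions $\vartheta=(S,\sigma)$ such that
\begin{equation}\label{Mr.1}
\begin{gathered}
\sigma_{\min}\le|\sigma(x)|\le\sigma_{\max},\quad |S(x)|\le M(|x|)\quad\mbox{for }x\in\bbr,\\
S(x)\,\mathrm{sign}(x)\le-\gamma\quad\mbox{for }|x|\ge x_* .
\end{gathered}
\end{equation}
With suitable parameters, $\Theta$ contains the class of \cite{GP2}. (As printed, that class also requires $|\dot\sigma|$ to be bounded away from zero, which no bounded function satisfies. We read the lower bound there as a condition on $|\sigma|$ only.) The invariant density $q_\vartheta(x)$ is proportional to
$\sigma^{-2}(x)\exp\{2\int_0^xS(u)\sigma^{-2}(u)\,\d u\}$.

Fix also an interval $K=[-R,R]$, $R\ge2$, containing $y_0$. The letters $c,C,T_*$ denote positive constants that depend only on $R$ and on the parameters in \eqref{Mr.1}. Thus all statements are uniform in $\vartheta\in\Theta$, $y_0\in K$, $\delta$ and $T$. We write $X\asymp Y$ if $cY\le X\le CY$.

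Put $\|\phi\|_*=\sup|\phi|$ and $[\phi]=\sup_x\int_x^{x+1}|\phi(y)|\,\d y$. For $0<\nu_0\le\nu_1$ let
$$
\cV_{\nu_0,\nu_1}=\{\phi\mbox{ Borel}:\ [\phi]\le\nu_0,\ \|\phi\|_*\le\nu_1\}.
$$
Since $[\phi]\le\min(\int|\phi|,\|\phi\|_*)$, these classes contain those of \cite{GP2}. Set
\begin{equation}\label{Mr.2}
b=\delta\nu_1,\qquad \bv=T\nu_0(\nu_0+b),\qquad
\bB(z)=\frac zb\,\ln\Big(1+\frac{zb}{\bv}\Big).
\end{equation}

\begin{theorem}\label{Th.1}
For all $\phi\in\cV_{\nu_0,\nu_1}$ and $z>0$,
$$
\P_\vartheta\big(|D_T(\phi)|\ge z\big)\le C\,e^{-c\,\bB(z)} .
$$
\end{theorem}

As $\delta\to0$, $\bB(z)$ tends to $z^2/(T\nu_0^2)$, the Gaussian exponent for continuous observations \cite{GP1}. In the Gaussian range we can also obtain the constant prescribed by the central limit theorem. Let
$$
\varsigma^2=\delta\sum_{k\in\mathbb Z}\mathrm{Cov}\big(\phi(y_0),\phi(y_{|k|\delta})\big)
$$
be the asymptotic variance, computed for the stationary process.

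\begin{theorem}\label{Th.2}
For all $\phi\in\cV_{\nu_0,\nu_1}$ and $x>0$,
$$
\P_\vartheta\Big(|D_T(\phi)|\ge\varsigma\sqrt{2Tx}+C(\nu_0+\delta\nu_1)\,x\Big)\le C\,e^{-x}.
$$
\end{theorem}

We turn to individual functions. Let $p\ge2$, and let $\phi\in L^p(\bbr)$ vanish outside $K$. Write $\av{u}=|J|^{-1}\int_Ju(x)\,\d x$ for the average over an interval $J$, and put
$$
\Phi(x)=\int_{-\infty}^x\phi(y)q_\vartheta(y)\,\d y,\qquad
\omega_J^2=\av{(\Phi-\av{\Phi})^2},\qquad
\omega(\ell)=\sup_{|J|=\ell}\omega_J .
$$
With $\ell=\min(1,\sqrt{T/p})$ define
\begin{equation}\label{Mr.3}
\begin{gathered}
\cG_p(\phi)=\sqrt{pT}\;\omega(\ell),\\
\cL_p(\phi)=\delta\,\sup_{|J|=\ell}\ \sup_{\max(2,p/N)\le r\le p}\
\frac pr\Big(\frac Np\,\av{|\phi|^r}\Big)^{1/r},
\end{gathered}
\end{equation}
and $\cR_p(\phi)=\cG_p(\phi)+\cL_p(\phi)$. For a random variable $X$ let $\|X\|_p=(\E_\vartheta|X|^p)^{1/p}$. The following theorem is our main result.

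\begin{theorem}\label{Th.3}
For all $p\ge2$ and all $\phi\in L^p(\bbr)$ vanishing outside $K$ we have $\|D_T(\phi)\|_p\le C\cR_p(\phi)$. If $T\ge T_*$, then
\begin{equation}\label{Mr.4}
c\,\cR_p(\phi)\le\|D_T(\phi)\|_p\le C\,\cR_p(\phi).
\end{equation}
\end{theorem}

By the Markov and Paley--Zygmund inequalities, for $T\ge T_*$ and nonzero $\phi\in L^{2p}$,
$$
\P_\vartheta\big(|D_T(\phi)|\ge C\cR_p\big)\le e^{-p},\qquad
\P_\vartheta\big(|D_T(\phi)|\ge c\cR_p\big)\ge\big(c\,\cR_p/\cR_{2p}\big)^{2p}.
$$

\begin{remark}\rm
The term $\cG_p$ does not depend on $\delta$ and accounts for the fluctuations of the path. The term $\cL_p$ accounts for the sampling. It is Lata{\l}a's expression \cite{La} for the $p$-th moment of $\delta\sum_{k\le N}\pm\phi(\xi_k)$, with independent signs and independent points $\xi_k$ uniform on $J$, maximized over $J$. Heuristically, $\ell$ is the length of a window in which the path can stay until time $T$ with probability $e^{-Cp}$.

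Theorem~\ref{Th.3} has two restrictions. The lower bound is proved only for $T\ge T_*$, and the support must be compact. The constant in the lower bound has to depend on $R$: translating a bounded $\phi$ to infinity leaves $\cL_p$ unchanged, while $\|D_T(\phi)\|_p\to0$.
\end{remark}

Now consider the functions \eqref{In.3}. Let $|x_0|\le R-2$, and let $\Psi$ be a bounded Borel function vanishing outside $[-2,2]$; the indicator of $[-1,1]$ is allowed. In the next two statements the constants may also depend on $\Psi$. Put
$$
I(a)=Nh\,a\,\ln\Big(1+\frac{a\delta}{h+\delta}\Big).
$$

\begin{theorem}\label{Th.4}
For all $a>0$ and $0<h\le1$,
$$
\P_\vartheta\big(|D_T(\psi_h)|\ge aT\big)\le C\,e^{-c\,I(a)}.
$$
If $\Psi\ge0$, $\int\Psi>0$, $T\ge T_*$, $Nh\ge1$ and $a\le c/h$, then
$$
\P_\vartheta\big(|D_T(\psi_h)|\ge aT\big)\ge c\,e^{-C\,I(a)}.
$$
\end{theorem}

For $a\le1$ one has $I(a)\asymp a^2\min(T,Nh)$. This gives the following criterion.

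\begin{corollary}\label{Co.1}
Let $\Psi\ge0$ and $\int\Psi>0$. Let $\delta$, $h$ and $\epsilon\in(0,1]$ depend on $T$ in such a way that $Nh\ge1$ and $\epsilon h\to0$. If
\begin{equation}\label{Mr.5}
\lim_{T\to\infty}\frac{\epsilon^2\min(T,Nh)}{\ln T}=+\infty,
\end{equation}
then \eqref{In.4} holds uniformly in $\vartheta\in\Theta$. If \eqref{Mr.5} fails, then \eqref{In.4} fails for every $\vartheta\in\Theta$.
\end{corollary}

\begin{remark}\rm
In the setting of \cite[Theorems 2.2, 2.3]{GP2} one has $\delta\le h$ for large $T$. For $a\le1$ the exponent $a\,l_T$ is thus replaced by $a^2T$, which is the true order. For fixed $\epsilon$ and $h=T^{-1/2}$, property \eqref{In.4} holds even with $\delta=1$.

Taking $\phi=\nu_0\psi_h$ with $h=\nu_0/\nu_1$ shows that only the constants can be improved in Theorem~\ref{Th.1} when $T\ge T_*$, $N\nu_0\ge\nu_1$ and $z\le cT\nu_1$. For $z>2T\nu_1$ the probability there is zero.
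\end{remark}

\section{Parameters and notation}\label{sec:Pa}

From now on we omit $\vartheta$, and write $\E_y$ when the process starts from $y$. Put $\wt\phi=\phi-\pi(\phi)$, $\|u\|^2=\pi(u^2)$ and $Z_j=\delta\sum_{k=1}^j\wt\phi(y_{t_k})$, so that $D_T(\phi)=Z_N$. Let
$$
\beta=\frac{2\gamma}{\sigma_{\max}^2},\qquad
A_0=\frac{\sigma_{\max}^2}{\sigma_{\min}^2}\,e^{x_*(\beta+2M(x_*)/\sigma_{\min}^2)},\qquad
A_1=\frac{A_0}{1-e^{-\beta}} .
$$
By \eqref{Mr.1}, $q(y)\le A_0\,q(x)e^{-\beta|y-x|}$ if $0\le x\le y$ or $y\le x\le0$. Hence
\begin{equation}\label{Pa.1}
\int_x^\infty|V|q\le A_1[V]\,q(x)\quad(x\ge0),\qquad
\int_{-\infty}^x|V|q\le A_1[V]\,q(x)\quad(x\le0).
\end{equation}
On a fixed bounded interval, $q(x)/q(0)$ lies between two positive constants. Since $\int q=1$, it follows that $q\le C$ on $\bbr$ and that $q$ is bounded below on bounded intervals, uniformly over $\Theta$. Also $\pi(|V|)\le C[V]$.

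We use the following classical facts. Equation \eqref{In.1} has a weak solution which is unique in law, does not explode and is strong Markov \cite[\S5.5]{KS}. Its transition probabilities have a continuous symmetric density $\bk_t(x,y)$ with respect to $\pi$ \cite[\S4.11]{IM}. Its semigroup on $L^2(\pi)$ is $P_t=e^{-tH}$, where $H\ge0$ is the self-adjoint operator with quadratic form
$$
\cE(u)=\tfrac12\,\pi(\sigma^2\dot u^2).
$$
The domain $\cD$ of this form consists of the locally absolutely continuous $u\in L^2(\pi)$ with $\cE(u)<\infty$, and compactly supported functions are dense in it \cite{Fu}. We always use continuous versions, and we put $P=P_\delta$. By the spectral theorem,
\begin{equation}\label{Pa.2}
\begin{gathered}
\|u\|^2-\|P_{t/2}u\|^2\le t\cE(u),\\
\|P_tu-u\|^2\le t\cE(u),\qquad \cE(P_tu-u)\le\cE(u).
\end{gathered}
\end{equation}

For an interval $J$ of length $\ell$ put
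$$
\bn_J(u)^2=\ell^{-1}\int_Ju^2+\ell\int_J\dot u^2,\qquad
\bn_\ell(u)^2=\ell^{-1}\|u\|^2+\ell\,\cE(u).
$$
We have $\sup_Ju^2\le\av{u^2}+2\int_J|u\dot u|\le2\bn_J(u)^2$. In particular, for $x$ in a fixed bounded interval,
\begin{equation}\label{Pa.3}
u(x)^2\le C\big(\|u\|^2+\|u\|\sqrt{\cE(u)}\big).
\end{equation}
Finally, the functions $w_{J,a}(x)=(1-\mathrm{dist}(x,J)/a)_+$ satisfy
\begin{equation}\label{Pa.4}
\|w_{J,a}\|^2\le C(|J|+a),\qquad\cE(w_{J,a})\le C/a .
\end{equation}

\section{Energy inequalities}\label{sec:En}

We start with the Poincar\'e inequality and a transportation-information inequality of the type studied in \cite{GLWY}.

\begin{proposition}\label{Pr.En.1}
There is a constant $\kappa_0>0$ such that $\kappa_0\|u-\pi(u)\|^2\le\cE(u)$ for $u\in\cD$. Moreover, for bounded $V$,
\begin{equation}\label{En.1}
\big|\pi(Vu^2)-\pi(V)\|u\|^2\big|\le C[V]\,\|u\|\sqrt{\cE(u)} .
\end{equation}
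Consequently, if $\pi(u)=0$, then $\pi(|V|u^2)\le C[V]\cE(u)$ and the term $\|u\|^2$ may be dropped from \eqref{Pa.3}.
\end{proposition}

\begin{proof}
By density we may take $u$ with compact support. Put $u_0=u-u(0)$. Integration by parts on each half-line and \eqref{Pa.1} with $V=1$ give $\|u_0\|^2\le2A_1\|u_0\|\,\|\dot u\|$. This proves the Poincar\'e inequality.

The function $\Xi(x)=\int_x^\infty\wt Vq=-\int_{-\infty}^x\wt Vq$ satisfies $|\Xi|\le A_1[\wt V]q\le C[V]q$. Since $\pi(\wt Vu^2)=2\int\Xi u\dot u$, the Cauchy--Schwarz inequality gives \eqref{En.1}.
\end{proof}

The next proposition expresses the size of the form $\pi(\phi u^2)$ through the oscillation of the primitive $\Phi$. The idea is that of \cite{MV}.

\begin{proposition}\label{Pr.En.2}
Let $\phi$ be integrable and vanish outside $K$, and let $0<\ell\le1$. For $u,w\in\cD$,
\begin{align}
|\pi(\phi uw)|&\le C\,\omega(\ell)\,\bn_\ell(u)\,\bn_\ell(w),\label{En.2}\\
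\pi(|\phi|u^2)&\le C\sup_{|J|=\ell}\av{|\phi|}\;\big(\|u\|^2+\ell^2\cE(u)\big).\label{En.3}
\end{align}
For every interval $J$ of length $\ell$ there is $u_J\in\cD$ vanishing outside $J$ such that
\begin{equation}\label{En.4}
|\pi(\phi u_J)|=\ell\omega_J^2,\qquad
\cE(u_J)\le C\ell\omega_J^2,\qquad \|u_J\|^2\le C\ell^3\omega_J^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take the partition of unity by tent functions $\theta_J$ supported on the intervals $J=[j\ell/2,j\ell/2+\ell]$, $j\in\mathbb Z$. Integrating by parts, we get
\begin{align*}
|\pi(\phi\theta_Juw)|&=\Big|\int_J(\Phi-\av{\Phi})\,(\theta_Juw)'\Big|\\
&\le\sqrt\ell\,\omega_J\,\|(\theta_Juw)'\|_{L^2(J)}
\le C\omega_J\,\bn_J(u)\,\bn_J(w).
\end{align*}
Only the intervals meeting $K$ contribute, and on them $q\ge c$. The sum of $\bn_J(u)^2$ over these intervals is therefore at most $C\bn_\ell(u)^2$, and \eqref{En.2} follows. Summing the bounds $\int_J|\phi|u^2q\le C\ell\av{|\phi|}\bn_J(u)^2$ gives \eqref{En.3}. For \eqref{En.4} take $u_J(x)=\int_{-\infty}^x(\Phi-\av{\Phi})\one_J$.
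\end{proof}

For $\phi\in L^2$ vanishing outside $K$ define
$$
\bs_0=\sup\{\pi(\wt\phi u):\cE(u)\le1\}=\|H^{-1/2}\wt\phi\|,\qquad
\bs^2=\bs_0^2+\delta\pi(\phi^2).
$$
The function $\zeta=1-w_{K,1}$ vanishes on $K$ and satisfies $0\le\zeta\le1$, $\pi(\zeta)\ge c$ and $\cE(\zeta)\le C$. Since $\pi(\wt\phi\zeta)=-\pi(\phi)\pi(\zeta)$, we have $|\pi(\phi)|\le C\bs_0$. Now \eqref{En.4} gives $\omega(1)\le C\bs_0$, and \eqref{En.2} yields
\begin{equation}\label{En.5}
|\pi(\phi)|\le C\bs,\qquad|\pi(\wt\phi uw)|\le C\bs\,\bn_1(u)\,\bn_1(w).
\end{equation}

\section{Uniform geometric ergodicity}\label{sec:Ge}

\begin{proposition}\label{Pr.Ge}
There is a constant $a_0\ge1$ such that, for every interval $J$ and all $t>0$,
\begin{equation}\label{Ge.1}
P_tw_{J,a}\ge1/2\quad\mbox{on }J\cap K\quad\mbox{whenever }a\ge a_0\sqrt t .
\end{equation}
For $x,y\in K'=[-R-a_0,R+a_0]$ and $t>0$,
\begin{equation}\label{Ge.2}
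|\bk_t(x,y)-1|+\bn_1\big(\bk_t(x,\cdot)-1\big)\le Ct^{-3/4}e^{-ct}.
\end{equation}
\end{proposition}

\begin{proof}
Let $w=w_{J,a}$. The function $P_tw-w$ has mean zero. By Proposition~\ref{Pr.En.1}, \eqref{Pa.2} and \eqref{Pa.4}, we have $|P_tw-w|^2\le C\sqrt t\,\cE(w)\le C\sqrt t/a$ on $K$. This proves \eqref{Ge.1}.

If $\pi(u)=0$, the spectral theorem gives $\|P_tu\|\le e^{-\kappa_0t}\|u\|$ and $\cE(P_tu)\le t^{-1}e^{-\kappa_0t}\|u\|^2$. Hence $|P_tu|\le Ct^{-1/4}e^{-ct}\|u\|$ on $K'$. By duality, $\|\bk_t(x,\cdot)-1\|\le Ct^{-1/4}e^{-ct}$ for $x\in K'$. Applying the preceding bounds to $\bk_t(x,\cdot)-1=P_{t/2}(\bk_{t/2}(x,\cdot)-1)$ gives \eqref{Ge.2}.
\end{proof}

Choose $t_*\ge1$ so that $\bk_t\ge1/2$ on $K'\times K'$ for $t\ge t_*$, and put $n=\lceil t_*/\delta\rceil$. We take $T_*\ge2(t_*+1)$, so that $N-n\ge N/2$ when $T\ge T_*$. Since $\delta\sum_{j\ge1}t_j^{-3/4}e^{-ct_j}\le C$ and $1/\delta\le N$, there is a constant $C_0\ge1$ such that
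\begin{equation}\label{Ge.3}
\sup_{y\in K}\E_y\sum_{j=1}^N\psi(y_{t_j})\le C_0N\pi(\psi)
\end{equation}
for all $\psi\ge0$ vanishing outside $K$.

The next two lemmas are proved in the Appendix. In both, $\phi$ is as in Theorem~\ref{Th.3}. Put $F_j(y)=\E_yZ_j$.

\begin{lemma}\label{Le.1}
{\rm(i)} For all $j\ge0$, $\bn_1(F_j)+\sup_{K'}|F_j|\le C\bs$.

{\rm(ii)} If $\phi$ is bounded, then $|\E(Z_n\,|\,y_{t_n}=y)|\le C\bs+2\delta\|\phi\|_*$ for $y\in K$.

{\rm(iii)} If $T\ge T_*$, then $\sqrt T\,\bs\le C\|D_T(\phi)\|_2$.
\end{lemma}

The second lemma separates the large values of $\phi$. Set
\begin{equation}\label{Ge.4}
\mu_p=\delta\big(N\pi(|\phi|^p)\big)^{1/p},\qquad
\phi_1=\phi\one_{\{\delta|\phi|\le2\mu_p\}},\qquad\phi_2=\phi-\phi_1 .
\end{equation}

\begin{lemma}\label{Le.2}
We have $\|D_T(\phi_2)\|_p+\cR_p(\phi_2)\le C\mu_p$ and $\mu_p\le C\cR_p(\phi)$. If $T\ge T_*$, then also $\mu_p\le C\|D_T(\phi)\|_p$.
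\end{lemma}

\section{The transfer operator}\label{sec:Tr}

For a bounded Borel function $f$ define
$$
G_j(y)=\E_y\exp\Big\{\sum_{k=1}^jf(y_{t_k})\Big\},\qquad
\bA=P^{1/2}e^fP^{1/2}.
$$
Let $\rho(f)$ be the norm of $\bA$ on $L^2(\pi)$, which is also the norm of $e^{f/2}Pe^{f/2}$. Put
$$
\Gamma(f)=\sup\big\{\ln\pi(e^fg^2)-\delta\cE(g):\ g\in\cD,\ \|g\|=1\big\}.
$$
The functional $\Gamma$ is convex, $\Gamma(0)=0$, and $\Gamma(f+t)=\Gamma(f)+t$ for constants $t$.

\begin{proposition}\label{Pr.Tr}
Let $\pi(f)=0$. Then $\ln\rho(f)\le\Gamma(f)$, and
\begin{gather}
\delta\cE(G_j)\le\pi\big((e^f-1)G_j^2\big),\label{Tr.1}\\
G_N(y_0)\le C\big(1+\Gamma(2f)/\delta\big)^{1/4}\rho(f)^N\le Ce^{N\Gamma(2f)},\label{Tr.2}\\
\rho(f)^j\le\|G_j\|_*,\label{Tr.3}\\
\pi(fu^2)\le\|u\|^2\ln\rho(f)+\delta\cE(u),\qquad u\in\cD.\label{Tr.4}
\end{gather}
\end{proposition}

\begin{proof}
For $w\ne0$ put $g=P^{1/2}w/\|P^{1/2}w\|$, and let $m_g$ be the spectral measure of $H$ at $g$. By Jensen's inequality,
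$$
\|w\|^2=\|P^{1/2}w\|^2\int e^{\delta\xi}\,m_g(\d\xi)\ge\|P^{1/2}w\|^2e^{\delta\cE(g)}.
$$
Therefore
\begin{equation}\label{Tr.5}
\frac{\pi(w\bA w)}{\|w\|^2}\le\pi(e^fg^2)\,e^{-\delta\cE(g)},
\end{equation}
and so $\ln\rho(f)\le\Gamma(f)$.

By the Markov property, $G_j=P^{1/2}\bA^j1$. Take $w=\bA^j1$, so that $g=G_j/\|G_j\|$. Since $\bA\ge0$, the sequence $\pi(\bA^i1)$ is log-convex in $i$. Hence the left side of \eqref{Tr.5} is at least $\pi(\bA1)=\pi(e^f)\ge1$. Thus $\delta\cE(g)\le\ln\pi(e^fg^2)$, which implies \eqref{Tr.1}. It also implies
$$
\delta\cE(g)\le\tfrac12\ln\pi(e^{2f}g^2)\le\tfrac12\big(\Gamma(2f)+\delta\cE(g)\big),
$$
that is, $\delta\cE(g)\le\Gamma(2f)$. Since $\|G_N\|\le\rho(f)^N$, inequality \eqref{Pa.3} gives the first bound in \eqref{Tr.2}. The second follows from $1/\delta\le N$ and $\Gamma(f)\le\Gamma(2f)/2$.

The operator $Qu=P(e^fu)$ is self-adjoint on $L^2(e^f\pi)$, has norm $\rho(f)$ there, and has a nonnegative kernel. As $Q^j1=G_j$, Schur's test gives \eqref{Tr.3}.

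Finally, $P\le\rho(f)e^{-f}$ as operators. The logarithm is operator monotone, so for $\varepsilon>0$
$$
-\delta\cE(u)\le\pi\big(u\ln(P+\varepsilon)u\big)\le\pi\big(u^2\ln(\rho(f)e^{-f}+\varepsilon)\big).
$$
Letting $\varepsilon\to0$ gives \eqref{Tr.4}.
\end{proof}

\section{Proofs}\label{sec:Pr}

\subsection{Proof of Theorem~\ref{Th.1}}

Let $\lambda\in\bbr$, $V=e^{\lambda\delta\phi}-1$ and $\varphi(x)=e^x-1-x$. For $\|g\|=1$, inequality \eqref{En.1} gives
$\ln\pi(e^{\lambda\delta\phi}g^2)\le\pi(V)+C[V]\sqrt{\cE(g)}$. Hence
$$
\Gamma(\lambda\delta\wt\phi)\le\pi\big(\varphi(\lambda\delta\phi)\big)+C[V]^2/\delta .
$$
Put $x=|\lambda|b$. By convexity, $\varphi(\lambda\delta\phi)\le\varphi(x)|\phi|/\nu_1$ and $|V|\le(e^x-1)|\phi|/\nu_1$. Since $(e^x-1)^2=\varphi(2x)-2\varphi(x)$, we obtain
\begin{equation}\label{Pr.1}
N\Gamma(\lambda\delta\wt\phi)\le CN\Big(\frac{\nu_0}{\nu_1}+\frac{\nu_0^2}{\delta\nu_1^2}\Big)\varphi(2x)
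=C\,\frac{\bv}{b^2}\,\varphi(2|\lambda|b).
\end{equation}
By \eqref{Tr.2},
$$
\E e^{\lambda D_T(\phi)}\le C\exp\{C\bv b^{-2}\varphi(4|\lambda|b)\}.
$$
The Legendre transform of $\varphi$ at $t\ge0$ is $(1+t)\ln(1+t)-t\ge\frac t2\ln(1+t)$. We conclude by Chernoff's bound, noting that
\begin{equation}\label{Pr.2}
\bB(tz)\ge t^2\,\bB(z)\qquad\mbox{for }0<t\le1 .
\end{equation}
\qed

\subsection{Proof of Theorem~\ref{Th.2}}

We adapt to the sampled chain the decomposition used for continuous time in \cite{GGW}. Let $\lambda>0$, $f=\lambda\delta\wt\phi$, $V=e^f-1$ and $U=V-f\ge0$. Put $\theta=C_1\lambda(\nu_0+b)$ with a large constant $C_1$, and assume $\theta\le1/6$. Then
$$
\|f\|_*\le\theta,\quad[V]\le C\lambda\delta\nu_0,\quad
[U]\le C\lambda^2b\,\delta\nu_0,\quad\pi(U)\le\frac{1+\theta}2\,\pi(f^2).
$$
Take $w$ with $\|w\|=1$. Write $g=P^{1/2}w=t+u$, where $t=\pi(g)\in[-1,1]$, and put
$$
\Delta=1-\|g\|^2=\int(e^{\delta\xi}-1)\,m_u(\d\xi)\ge\delta\cE(u).
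$$
The Cauchy--Schwarz inequality in the spectral representation gives $\pi(fu)^2\le\alpha\Delta$, where $\alpha=\sum_{k\ge1}\pi(fP^kf)$. By Proposition~\ref{Pr.En.1}, for $C_1$ large,
$$
\pi(Vu^2)\le\theta\Delta,\qquad\pi(Uu)^2\le\pi(U)\,\pi(Uu^2)\le\theta^2\pi(U)\Delta .
$$
Since $\pi(w\bA w)-1=\pi(Vg^2)-\Delta$ and $\pi(V)=\pi(U)$, we get
\begin{align*}
\pi(w\bA w)-1&\le\pi(U)+2\big(\sqrt\alpha+\theta\sqrt{\pi(U)}\big)\sqrt\Delta-(1-\theta)\Delta\\
&\le\pi(U)+\frac{1+\theta}{1-\theta}\big(\alpha+\theta\pi(U)\big)
\le(1+6\theta)\Big(\alpha+\frac{\pi(f^2)}2\Big).
\end{align*}
The last bracket equals $\lambda^2\delta\varsigma^2/2$. Moreover, $\Gamma(2f)/\delta\le C$ by \eqref{Pr.1}. With $\bd=6C_1(\nu_0+b)$, inequality \eqref{Tr.2} now gives
$$
\E e^{\lambda D_T(\phi)}\le C\exp\Big\{\frac{\lambda^2T\varsigma^2}{2(1-\lambda\bd)}\Big\},\qquad0<\lambda<1/\bd .
$$
The usual inversion \cite[\S2.4]{BLM} yields $\P(D_T(\phi)\ge\varsigma\sqrt{2Tx}+\bd x)\le Ce^{-x}$. The same holds for $-\phi$.
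\qed

\subsection{Proof of Theorem~\ref{Th.3}}

Put
$$
\kappa=p/N,\qquad\ba=\ell\sqrt{pT}=\min(\sqrt{pT},T),
$$
and note that $\kappa\ell^2\le\delta$. We first prove three propositions. In all three, $\phi$ is bounded and vanishes outside $K$.

\begin{proposition}\label{Pr.up}
If $\pi(\phi)=0$, then $\|D_T(\phi)\|_p\le C\big(\cR_p(\phi)+\delta\|\phi\|_*\big)$.
\end{proposition}

\begin{proof}
Let $z=\cR_p(\phi)+\delta\|\phi\|_*>0$, $\lambda=\eta p/z$ and $f=\pm\lambda\delta\phi$, where $\eta\le1/6$ is a small constant. Let $g\in\cD$, $\|g\|=1$.

We begin with the linear term. We claim that
$$
|\pi(\phi g^2)|\le C\omega(\ell)\big(\sqrt{p/T}+\sqrt{T/p}\;\cE(g)\big).
$$
For $p\ge T$ this is \eqref{En.2}. For $p<T$ apply \eqref{En.2} to $u=g-\pi(g)$ and $w=g+\pi(g)$. By the Poincar\'e inequality this gives the bound $C\omega(1)(\sqrt{\cE(g)}+\cE(g))$, which implies the claim. Since $\lambda\omega(\ell)\le\eta\sqrt{p/T}$, we obtain
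\begin{equation}\label{Pr.3}
|\pi(fg^2)|\le C\eta\big(\kappa+\delta\cE(g)\big).
\end{equation}

Next let $|J|=\ell$. By \eqref{Mr.3}, $\av{|f|^r}\le\kappa(\eta r)^r$ for $\max(2,\kappa)\le r\le p$. The same bound holds for $r>p$, because $\|f\|_*\le\eta p$. If $2\le r<\kappa$, H\"older's inequality and the case $r=\kappa$ give $\av{|f|^r}\le(2\eta\kappa)^r$. Summing the exponential series, we find $\av{\varphi(f)}\le C\eta\kappa e^\kappa$. By \eqref{En.3},
$$
\pi\big(\varphi(f)g^2\big)\le C\eta\kappa e^\kappa\big(1+\ell^2\cE(g)\big)\le C\eta e^\kappa\big(\kappa+\delta\cE(g)\big).
$$
Together with \eqref{Pr.3}, this shows that $\pi(e^fg^2)\le e^\kappa(1+\kappa+\delta\cE(g))$ if $\eta$ is small. Hence $\Gamma(f)\le2\kappa$. By \eqref{Tr.2}, $\E\exp(\lambda|D_T(\phi)|/2)\le Ce^{2p}$. Since $x^p\le p^pe^x$ for $x\ge0$, we get $\|D_T(\phi)\|_p\le Cp/\lambda\le Cz$.
\end{proof}

For the lower bound we show that a small moment forces $\rho$ to be small, and that a small $\rho$ forces $\cR_p$ to be small.

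\begin{proposition}\label{Pr.stop}
There is a constant $C_2$ with the following property. If $T\ge T_*$, $\pi(\phi)\ge0$, $z>0$ and $z\ge C_2(\|D_T(\phi)\|_p+\delta\|\phi\|_*)$, then
$$
\ln\rho\big(p\delta\wt\phi/z\big)\le8\kappa .
$$
\end{proposition}

\begin{proof}
Put $\lambda=p/z$, $f=\lambda\delta\wt\phi$ and $m=N-n\ge N/2$. By Lemma~\ref{Le.1}(iii), for $C_2$ large we have $\lambda\bs\le p$ and $\|f\|_*\le2p$. Let
$$
G^*=\max_{0\le j\le m}\ \max_{y\in K}\,G_j(y)\ge1 .
$$
Outside $K$ we have $f\le0$. Stopping at the first index $k\ge1$ with $y_{t_k}\in K$, we see that $\|G_j\|_*\le e^{2p}G^*$ for $j\le m$. In view of \eqref{Tr.3} it suffices to prove that $G^*<4e^p$, since then $\rho(f)^m\le e^{4p}$. Suppose that $G^*\ge4e^p$, and let the maximum be attained by $G=G_j$.

\emph{Step 1: $G$ is large on an interval.} We have $e^f-1\le f+e^{2p}f^2/2$ and $\cE(G^2)\le4\|G\|_*^2\cE(G)$. Thus \eqref{Tr.1} and the definition of $\bs$ give
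$$
\cE(G)\le2\lambda\bs\,\|G\|_*\sqrt{\cE(G)}+e^{2p}\lambda^2\bs^2\|G\|_*^2 .
$$
Hence $\sqrt{\cE(G)}\le3pe^p\|G\|_*\le3e^{4p}G^*$. On $K$ we have $|G(x)-G(y)|^2\le C|x-y|\cE(G)$. So $G\ge G^*/2$ on an interval $J\subset K$ with $|J|\ge ce^{-8p}$.

\emph{Step 2: reaching the level $z$ from $J$.} Let $\tau=\min\{k\ge1:Z_k\ge z\}$. The sum $Z_k$ can increase only when $y_{t_k}\in K$. Therefore $y_{t_\tau}\in K$ and $\lambda Z_\tau\le3p$ on $\{\tau<\infty\}$. By the strong Markov property, for $y\in J$,
$$
G^*/2\le G_j(y)\le e^p+e^{3p}\,G^*\,\P_y(\tau\le j).
$$
Consequently $\P_y(\tau\le m)\ge e^{-3p}/4$.

\emph{Step 3: starting from $y_0$.} Let $\tau'=\min\{k\ge1:Z_{n+k}-Z_n\ge z\}$ and $\Omega_0=\{y_{t_n}\in J,\ \tau'\le m\}$. Since $\bk_{t_n}\ge1/2$ on $K\times K$, Steps 1 and 2 give $\P(\Omega_0)\ge ce^{-11p}$. Split $Z_N$ at the indices $n$ and $n+\tau'$. On $\Omega_0$ the middle part is at least $z$. For the first part use the Markov property at time $t_n$ and Lemma~\ref{Le.1}(ii). For the last part use the strong Markov property and Lemma~\ref{Le.1}(i). This gives
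$$
\E(Z_N\,|\,\Omega_0)\ge z-C(\bs+\delta\|\phi\|_*)\ge z/2
$$
for $C_2$ large. Hence $\|D_T(\phi)\|_p\ge\P(\Omega_0)^{1/p}z/2\ge cz$, where $c$ does not depend on $C_2$. This is a contradiction if $C_2>1/c$.
\end{proof}

\begin{proposition}\label{Pr.spec}
If $\pi(\phi)=0$, $\lambda>0$ and $\ln\rho(\pm\lambda\delta\phi)\le8\kappa$ for both signs, then $\cR_p(\phi)\le Cp/\lambda$.
\end{proposition}

\begin{proof}
Fix an interval $J$ of length $\ell$, and put $\cN(u)^2=8(p/T)\|u\|^2+\cE(u)$. By \eqref{Tr.4}, $\lambda|\pi(\phi u^2)|\le\cN(u)^2$. By polarization,
$$
\lambda|\pi(\phi uw)|\le\cN(u)\,\cN(w).
$$
Take $u=u_J$ from \eqref{En.4}, so that $\cN(u)^2\le C\ell\omega_J^2$. Take $w=1$ if $p\le T$, and $w=w_{J,\ell}$ if $p>T$. In both cases $uw=u$ and $\cN(w)^2\le C\ell p/T$. Hence $\lambda\omega_J\le C\sqrt{p/T}$, that is, $\cG_p(\phi)\le Cp/\lambda$.

Now put $f=\lambda\delta\phi$. For $w\in\cD$ and $g=P^{1/2}w$ we have $\pi(e^{\pm f}g^2)\le e^{8\kappa}\|w\|^2$. Averaging over the two signs and using \eqref{Pa.2}, we get
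$$
\pi\big((\cosh f-1)g^2\big)\le(e^{8\kappa}-1)\|w\|^2+\delta\cE(w).
$$
If $p\le T$, take $w=1$. If $p>T$, take $w=w_{J,a}$ with $a=a_0\max(\ell,\sqrt\delta)$; in this case $a/\ell=a_0\max(1,\sqrt\kappa)$ and $\delta/(a\ell)\le\kappa$. By \eqref{Ge.1}, $g\ge1/2$ on $J\cap K$, and $f=0$ outside $K$. So in both cases \eqref{Pa.4} gives
$$
\av{\cosh f-1}\le C\kappa e^{9\kappa}.
$$
For $r\ge2$ one has $|x|^r\le r^r(\cosh x-1)$. Therefore $(\av{|f|^r}/\kappa)^{1/r}\le Cr$ for $r\ge\max(2,\kappa)$. This means that $\cL_p(\phi)\le Cp/\lambda$.
\end{proof}

\noindent\emph{Reduction to the propositions.} Let $\phi\ne0$ be as in Theorem~\ref{Th.3}, and put $\chi=\one_K/\pi(K)$. We claim that
\begin{equation}\label{Pr.4}
\|D_T(\chi)\|_p+\cR_p(\chi)\le C\ba .
\end{equation}
Indeed, $|D_T(\chi)|\le CT$. In this range Theorem~\ref{Th.1} gives the tail bound $Ce^{-cz^2/T}$, so $\|D_T(\chi)\|_p\le C\ba$. The function $\chi$ has $\omega(\ell)\le C\ell$, so $\cG_p(\chi)\le C\ba$. Finally, $\cL_p(\chi)\le C\delta\sqrt{pN}\le C\ba$ if $\kappa\le1$, and $\cL_p(\chi)\le CT=C\ba$ if $\kappa>1$.

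In the notation \eqref{Ge.4}, write
\begin{equation}\label{Pr.5}
\phi=\phi_0+\pi(\phi_1)\chi+\phi_2,\qquad\phi_0=\phi_1-\pi(\phi_1)\chi .
\end{equation}
Then $\pi(\phi_0)=0$ and $\delta\|\phi_0\|_*\le C\mu_p$. Note that $\cR_p$ and $\|D_T(\cdot)\|_p$ are seminorms.

\medskip
\noindent\emph{Upper bound.} By Lemma~\ref{Le.2}, $\mu_p+\cR_p(\phi_1)\le C\cR_p(\phi)$. Inequality \eqref{En.2} with $u=w=1$ gives $\ba|\pi(\phi_1)|\le C\cG_p(\phi_1)$. By \eqref{Pr.4}, $\cR_p(\phi_0)\le C\cR_p(\phi)$. Now Proposition~\ref{Pr.up}, inequality \eqref{Pr.4} and Lemma~\ref{Le.2} bound the contributions of the three terms of \eqref{Pr.5} by $C\cR_p(\phi)$.

\medskip
\noindent\emph{Lower bound.} Let $T\ge T_*$ and $X=\|D_T(\phi)\|_p$. Changing the sign of $\phi$ if necessary, assume that $\pi(\phi_1)\ge0$. By Lemma~\ref{Le.2}, $0<\mu_p\le CX$ and $\|D_T(\phi_1)\|_p\le CX$. So Proposition~\ref{Pr.stop} applies to $\phi_1$ with $z=CX$. By \eqref{Tr.4},
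$$
(p/z)\,\pi(\wt\phi_1u^2)\le8(p/T)\|u\|^2+\cE(u).
$$
Take $u=1-(\ba/T)\zeta$, with $\zeta$ as in Section~\ref{sec:En}. The right side is at most $Cp/T$, while
$$
\pi(\wt\phi_1u^2)=\pi(\phi_1)(1-\|u\|^2)\ge c\,\pi(\phi_1)\,\ba/T .
$$
Thus $\ba\,\pi(\phi_1)\le CX$. By \eqref{Pr.4}, $\|D_T(\phi_0)\|_p+\delta\|\phi_0\|_*\le CX$. Apply Proposition~\ref{Pr.stop} to $\phi_0$ and to $-\phi_0$, and then apply Proposition~\ref{Pr.spec}. We obtain $\cR_p(\phi_0)\le CX$. Finally, \eqref{Pr.5}, \eqref{Pr.4} and Lemma~\ref{Le.2} give $\cR_p(\phi)\le CX$.
\qed

\subsection{Proof of Theorem~\ref{Th.4}}

A fixed multiple of $\psi_h$ belongs to $\cV_{1,1/h}$. For this class $b=\delta/h$, $\bv=T(1+b)$ and $\bB(aT)=I(a)$. The upper bound follows from Theorem~\ref{Th.1} and \eqref{Pr.2}.

For the lower bound put
$$
n_0=\frac{\bv}{b^2}=\frac T{b^2}+Nh\ge1,\qquad
z_p=\sqrt{p\bv}+\frac{bp}{\ln(e+p/n_0)} .
$$
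Then $\bB(z_p)\asymp p$, the function $z_p$ increases in $p$, and $z_p/p$ decreases. Integrating the upper tail bound and using $|D_T(\psi_h)|\le CT/h$, we get
\begin{equation}\label{Pr.6}
\|D_T(\psi_h)\|_p\le C\min(z_p,T/h).
\end{equation}
Let us show that $\cR_p(\psi_h)\ge c\min(z_p,T/h)$.

We have $\pi(\psi_h)\ge c$. Apply \eqref{En.2} with $u=w=w_{J,\ell}$, where $J=[x_0-2h,x_0+2h]$. This gives $\omega(\ell)\ge c\min(1,\ell/h)$. If $\ell<h$, then $\cG_p\ge cT/h$ and we are done. So assume that $h\le\ell$; then $\cG_p\ge c\sqrt{pT}$. On some interval of length $h$ we have $\int\psi_h\ge c$, and hence $\int\psi_h^r\ge c^rh^{1-r}$. Thus, for each $r$ allowed in \eqref{Mr.3},
\begin{equation}\label{Pr.7}
\cL_p\ge c\,b\,\frac pr\Big(\frac{Nh}{p\ell}\Big)^{1/r}.
\end{equation}

Suppose first that $p\le n_0$, so that $z_p\le2\sqrt{p\bv}$. If $b\le1$, the bound on $\cG_p$ suffices. If $b>1$, then $p\le2N$, so $r=2$ is allowed, and \eqref{Pr.7} gives $\cL_p\ge c\sqrt{pTb}\ge cz_p$.

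Suppose now that $p>n_0$. Then $z_p\le Cbp/\ln(e+p/n_0)$. Since $p\ge T/b^2$, we have
$$
Nh/\ell\ge\max(T/b,T/b^2)\ge n_0/2 .
$$
Take $r=\max(2,\ln(p/n_0),p/N)$, which is at most $p$. By \eqref{Pr.7}, $\cL_p\ge cbp/r\ge c\min(z_p,T/h)$, as required.

By Theorem~\ref{Th.3}, inequality \eqref{Pr.6} is therefore two-sided. In particular, $\|D_T(\psi_h)\|_{2p}\le C\|D_T(\psi_h)\|_p$. The Paley--Zygmund inequality for $|D_T(\psi_h)|^p$ now yields
$$
\P\big(|D_T(\psi_h)|\ge c_1\min(z_p,T/h)\big)\ge e^{-Cp},\qquad p\ge2,
$$
with a constant $c_1>0$. Given $a\le c_1/h$, choose $p=C(1+I(a))$ with $C$ large. By \eqref{Pr.2}, $c_1z_p\ge aT$, and the lower bound follows.
\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{Le.1}}

(i) We have $F_j=\delta\sum_{i=1}^jP^i\wt\phi$ and $0\le\delta\sum_{i=1}^je^{-i\delta\xi}\le1/\xi$. Hence $\cE(F_j)\le\bs_0^2$. Since $\pi(F_j)=0$, the claim follows from the Poincar\'e inequality and \eqref{Pa.3}.

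(ii) The conditional expectation equals
$$
\delta\wt\phi(y)+\frac{\delta}{\bk_{t_n}(y_0,y)}\sum_{j=1}^{n-1}
\pi\big(\wt\phi\;\bk_{t_j}(y_0,\cdot)\,\bk_{t_{n-j}}(y,\cdot)\big).
$$
The denominator is at least $1/2$. By \eqref{En.5} and \eqref{Ge.2}, the $j$-th summand is bounded by $C\bs(1+t_j^{-3/4})(1+t_{n-j}^{-3/4})$. One of $t_j$, $t_{n-j}$ is at least $1/2$, and $t_n\le t_*+1$. So the second term is bounded by $C\bs$.

(iii) Let $\E_\pi$ refer to the stationary process. The spectral measure $m_{\wt\phi}$ is carried by $[\kappa_0,\infty)$, and
$$
\E_\pi Z_N^2=\delta^2\int\sum_{i,j=1}^Ne^{-|i-j|\delta\xi}\,m_{\wt\phi}(\d\xi).
$$
The diagonal terms give at least $T\delta\pi(\wt\phi^2)\ge T\delta(1-\pi(K))\pi(\phi^2)$. For each $i$ there are at least $\min(N,1/(\delta\xi))$ indices $j$ with $|i-j|\delta\xi\le1$. Hence also
$$
\E_\pi Z_N^2\ge\frac Te\int\min(T,1/\xi)\,m_{\wt\phi}(\d\xi)\ge cT\bs_0^2 .
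$$
Together these bounds give $\E_\pi Z_N^2\ge cT\bs^2$. By the Markov property,
$$
\E Z_N^2-\E_\pi Z_N^2=\sum_{j=1}^N\pi\Big(\big(\bk_{t_j}(y_0,\cdot)-1\big)\big(\delta^2\wt\phi^2+2\delta\wt\phi F_{N-j}\big)\Big).
$$
Up to an additive constant, $\wt\phi^2$ equals $\phi^2-2\pi(\phi)\phi$. This function vanishes outside $K$ and has $L^1(\pi)$-norm at most $3\pi(\phi^2)$. By \eqref{Ge.2}, \eqref{En.5} and (i), the $j$-th term is bounded by $C\delta\bs^2t_j^{-3/4}e^{-ct_j}$. The sum is therefore bounded by $C\bs^2$, and (iii) holds if $T_*$ is large enough.
\qed

\subsection{Proof of Lemma~\ref{Le.2}}

Assume that $\mu_p>0$. By \eqref{Ge.4},
\begin{equation}\label{A.1}
N\pi(\phi_2\ne0)\le2^{-p},\qquad
N\pi(|\delta\phi_2|^r)\le2^{-p}(2\mu_p)^r\quad(1\le r\le p).
\end{equation}
In particular $T\pi(|\phi_2|)\le2^{1-p}\mu_p$, and so $\cG_p(\phi_2)\le\sqrt{pT}\,\pi(|\phi_2|)\le C\mu_p$. Since $p\ell\ge1$ and $q\ge c$ on $K$, \eqref{A.1} also gives
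$$
\cL_p(\phi_2)\le C\mu_p\sup_r\,(p/r)\,2^{-p/r}\le C\mu_p .
$$

Let $\tau_0=0$, and let $\tau_1<\tau_2<\dots$ be the indices $k\ge1$ with $\phi_2(y_{t_k})\ne0$. Put $j_0=\lceil C_0\rceil$. By \eqref{Ge.3}, \eqref{A.1} and Markov's inequality, $\P_y(\tau_{j_0}\le N)\le2^{-p}$ for $y\in K$. The strong Markov property then gives $\P(\tau_j\le N)\le2^{-p\lfloor j/j_0\rfloor}$. Using it once more, with \eqref{Ge.3}, we get
$$
\E\,|\delta\phi_2(y_{t_{\tau_{j+1}}})|^p\,\one_{\{\tau_{j+1}\le N\}}\le2^{-p\lfloor j/j_0\rfloor}\,C_0\,\mu_p^p .
$$
Minkowski's inequality and the bound on $T\pi(|\phi_2|)$ yield $\|D_T(\phi_2)\|_p\le C\mu_p$.

Next, cover $K$ by at most $C/\ell$ intervals of length $\ell$. This gives $\pi(|\phi|^p)\le C\sup_{|J|=\ell}\av{|\phi|^p}$. Taking $r=p$ in \eqref{Mr.3}, we obtain $\mu_p\le C\cL_p(\phi)$.

Finally, let $T\ge T_*$ and $X=\|Z_N\|_p$. Put $\cF_j=\sigma(y_{t_k},k\le j)$ and $d_j=\E(Z_N|\cF_j)-\E(Z_N|\cF_{j-1})$. Interpolation between $p=2$ and $p=\infty$ gives $\sum_j\E|d_j|^p\le(2X)^p$. By the Markov property,
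$$
e_j:=d_j-\delta\phi(y_{t_j})=F_{N-j}(y_{t_j})-F_{N-j+1}(y_{t_{j-1}})-\delta\pi(\phi).
$$
By \eqref{Ge.3} and Lemma~\ref{Le.1}(iii),
$$
\sum_j\E e_j^2\le2\|Z_N\|_2^2+2C_0T\delta\pi(\phi^2)\le CX^2 .
$$
On the event $\Omega_j=\{y_{t_{j-1}}\in K',\ y_{t_j}\in K\}$, Lemma~\ref{Le.1} and \eqref{En.5} give $|e_j|\le C\bs\le CX$. Hence $\sum_j\E|e_j|^p\one_{\Omega_j}\le(CX)^p$, and therefore
$$
\delta^p\sum_{j=1}^N\E\,|\phi(y_{t_j})|^p\one_{\Omega_j}\le(CX)^p .
$$
By \eqref{Ge.1}, $P\one_{K'}\ge Pw_{K,a_0}\ge1/2$ on $K$. For $j>n$, the choice of $t_*$ and the symmetry of $P$ give
$$
\E\,|\phi(y_{t_j})|^p\one_{\Omega_j}\ge\tfrac12\,\pi\big(\one_{K'}P|\phi|^p\big)
=\tfrac12\,\pi\big(|\phi|^pP\one_{K'}\big)\ge\tfrac14\,\pi(|\phi|^p).
$$
There are at least $N/2$ such indices, so $\mu_p\le CX$.
\qed

\end{document}
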